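\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}

\title[Forbidding an induced subgraph at a given density]{Forbidding an induced subgraph at a given density:\\ typical structure and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every graph $H$ we determine, with a power-saving error term, the logarithm of the probability that $G(n,p)$ has no induced copy of $H$, and the typical structure of $G(n,p)$ given this event. Here $p$ may be polynomially small; the structural result excludes a polynomially small window around $1/2$. For bipartite $H$ we deduce a dichotomy in the sparse regime, according to whether an associated Tur\'an exponent is below or above $3/2$. For every $k\ge3$ we also show that induced-$C_{2k}$-free graphs undergo a phase transition at $n^{2k/(2k-1)}$ edges, up to a polylogarithmic factor, and we find their number and approximate structure from there up to $o(n^2)$ edges. These results address questions of Kim, K\"uhn, Osthus and Townsend and of Morris, Samotij and Saxton.
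\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A graph is \emph{induced-$H$-free} if none of its induced subgraphs is isomorphic to $H$. Much is now known about a uniformly random induced-$H$-free graph on $n$ vertices. Pr\"omel and Steger~\cite{PS} found the logarithm of the number of such graphs up to $o(n^2)$. Alon, Balogh, Bollob\'as and Morris~\cite{ABBM} reduced the error to $O(n^{2-\eps})$ and described the rough typical structure, for every hereditary property. Exact descriptions exist for many $H$ (see e.g.~\cite{BB,NY}). In particular, Kim, K\"uhn, Osthus and Townsend~\cite{KKOT} settled the case $H=C_{2k}$ with $k\ge6$, and Reed~\cite{Reed} treated all $k\ge3$.

The authors of~\cite{KKOT} asked for the typical structure of induced-$H$-free graphs of a given density, and whether it undergoes a phase transition. There are two standard models. One is the uniform distribution on the set $F_{n,m}(H)$ of induced-$H$-free graphs on $[n]$ with $m$ edges. The other is $G_H(n,p)$, the random graph $G(n,p)$ conditioned on being induced-$H$-free.

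For fixed $p$, Bollob\'as and Thomason~\cite{BT} showed that $G(n,p)$ is induced-$H$-free with probability $\exp(-c_H(p)\binom n2+o(n^2))$, where $c_H(p)$ is the value of an optimisation problem recalled in~\eqref{eq:cH}. Marchant and Thomason~\cite{MT1,MT2} studied this problem in depth, and the typical structure at constant density has been worked out for several families of graphs~\cite{KL,PP,vdP}.

An error of $o(n^2)$ leaves no information when the density tends to zero. To reach this regime, Morris, Samotij and Saxton~\cite{MSS} developed an asymmetric form of the container method of~\cite{BMS,ST}. As discussed in~\cite{MSS}, it locates the threshold for the appearance of structure when $H$ is not bipartite. Among bipartite graphs they treated $C_4$, showing that almost all graphs in $F_{n,m}(C_4)$ are close to split graphs when $n^{4/3}(\log n)^4\le m=o(n^2)$. (A graph is \emph{split} if it can be partitioned into a clique and an independent set.) They left the problem open for general $H$.

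\subsection{Arbitrary forbidden graphs}

A \emph{template} on $[n]$ is a partition of $[n]$ into classes, in which each class is coloured black or white and each pair of distinct classes is coloured grey or white. A pair of vertices inherits the colour of the class, or pair of classes, containing it. A graph \emph{fits} the template if all black pairs are edges and all white pairs are non-edges. So the classes are cliques or independent sets, and two classes are joined either arbitrarily or not at all.

A template is an \emph{$H$-template} if all graphs fitting it are induced-$H$-free, and this remains true when its classes are enlarged arbitrarily. Its \emph{weight} is $w_p(T):=-\log\PP(G(n,p)\text{ fits }T)$. Our first theorem holds for every $H$, and $p$ may depend on $n$.

\begin{theorem}\label{thm:general}
For every graph $H$ on at least three vertices there exists $\eps>0$ such that the following hold for all sufficiently large $n$.
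\begin{enumerate}[{\rm (i)}]
\item If $n^{-\eps}\le p\le1-n^{-\eps}$ then
\[0\le\log\PP\big(G(n,p)\text{ is induced-$H$-free}\big)+c_H(p)\tbinom n2\le n^{2-3\eps}.\]
\item If $n^{-\eps}\le p\le1/2-n^{-\eps}$ and $G=G_H(n,p)$, then with probability at least $1-\exp(-n)$ there is an $H$-template $T$ such that
\begin{enumerate}[{\rm (a)}]
\item $w_p(T)\le c_H(p)\binom n2+n^{2-3\eps}$;
\item $G$ can be made to fit $T$ by adding or deleting at most $n^{2-3\eps}$ edges;
\item for every $X\subseteq[n]$, the number of grey pairs inside $X$ that are edges of $G$ differs by at most $n^{2-3\eps}$ from $p$ times the number of grey pairs inside $X$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Taking complements gives the structure for $1/2+n^{-\eps}\le p\le1-n^{-\eps}$. At $p=1/2$, part~(i) is the counting result of~\cite{ABBM} for induced-$H$-free graphs.

\subsection{Bipartite graphs and even cycles}

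The error in Theorem~\ref{thm:general} is at most $p^3n^2$. This is small enough to handle bipartite $H$, where the conditioning removes almost all the edges of a sparse random graph.

Let $H$ be bipartite and not split. Let $t(H)\ge1$ be the largest $t$ such that $H$ has no independent set whose removal leaves a disjoint union of at most $t$ cliques. Let $\ex^*(N,H)$ be the largest number of edges in a graph on at most $N$ vertices that has no subgraph obtainable from $H$ by contracting a (possibly empty) matching. Thus $\ex^*(N,H)\le\ex(N,H)$. We call a graph $G$ with $n$ vertices and $m$ edges \emph{$(t,\eta)$-split} if it has a vertex set $A$ such that
\begin{itemize}
\item $|A|=(1\pm\eta)\sqrt{2tm/\log(n^2/m)}$;
\item by changing at most $\eta|A|^2$ edges, $G[A]$ can be made into a disjoint union of $t$ cliques whose sizes differ by at most one;
\item $G-A$ has at most $\eta m$ edges.
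\end{itemize}

\begin{theorem}\label{thm:bip}
Let $H$ be bipartite and not split, let $t=t(H)$, and let $\eps$ be as in Theorem~\ref{thm:general}. Let $n^{-\eps}\le p=o(1)$ and $G=G_H(n,p)$. The following hold with probability $1-o(1)$.
\begin{enumerate}[{\rm (i)}]
\item If $\ex^*(N,H)=O(N^\gamma)$ with $\gamma<3/2$, then $G$ is $(t,o(1))$-split and
\[e(G)=(t+o(1))\frac{p^2n^2}{\log(1/p)}.\]
\item If $\ex^*(N,H)=\Theta(N^\gamma)$ with $\gamma>3/2$, then every set of $o(n)$ vertices meets only $o(e(G))$ edges, and
\[e(G)=\Theta\bigg(n^2\log(1/p)\Big(\frac p{\log(1/p)}\Big)^{1/(\gamma-1)}\bigg).\]
\end{enumerate}
\end{theorem}

Part~(i) covers all forests that are not split and, by~\cite{BS}, all even cycles of length at least six. Part~(ii) applies to $K_{3,3}$ with $\gamma=5/3$. Indeed, contracting a non-empty matching of $K_{3,3}$ creates a triangle, so we may use bipartite subgraphs of Brown's graphs~\cite{Br}. The relevance of these graphs to $c_{K_{3,3}}(p)$ for small fixed $p$ was observed in~\cite{MT1}.

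For even cycles we can go all the way down to the phase transition.

\begin{theorem}\label{thm:cycles}
Let $k\ge3$, $t:=\lceil2k/3\rceil-1$ and $m_0:=n^{2k/(2k-1)}$. There exists $C$ such that the following hold for every fixed $\eta>0$.
\begin{enumerate}[{\rm (i)}]
\item If $n=o(m)$ and $m=o(m_0)$, then almost all $G\in F_{n,m}(C_{2k})$ satisfy $e(G[X])=(|X|^2/n^2\pm\eta)m$ for every $X\subseteq[n]$.
\item If $m_0(\log n)^C\le m=o(n^2)$, then almost all $G\in F_{n,m}(C_{2k})$ are $(t,\eta)$-split, and
\[|F_{n,m}(C_{2k})|=\bigg(\frac{(2\mathrm et+o(1))\,n^2}{m\log(n^2/m)}\bigg)^{m/2}.\]
\end{enumerate}
\end{theorem}

Like those of~\cite{MSS}, our structural descriptions are approximate. We do not determine the correct power of $\log n$ in Theorem~\ref{thm:cycles}, and Theorem~\ref{thm:bip} does not cover the boundary case $\gamma=3/2$.

\subsection{Overview of the paper}

Section~\ref{sec:tools} uses containers to reduce Theorem~\ref{thm:general} to a question about three-colourings of $K_n$ with few copies of $H$. The usual next step would be an induced removal lemma, but for most $H$ this lemma does not have polynomial bounds~\cite{AS}. In Section~\ref{sec:stab} we show that polynomial bounds do hold for colourings of nearly minimum weight. There are two ideas. First, a polynomially large random sample looks locally like an admissible structure, and repeated symmetrisation turns this into a global lower bound on a quadratic form. Second, symmetrising at random produces a martingale whose variance shows that most vertices have many near-twins. We deduce Theorems~\ref{thm:general} and~\ref{thm:bip} in Sections~\ref{sec:general} and~\ref{sec:bip}.

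Theorem~\ref{thm:cycles} needs far fewer containers. We construct them in Section~\ref{sec:cont} from well-distributed random cycles, and we analyse them in Section~\ref{sec:cycles}.

\section{Notation and tools}\label{sec:tools}

Throughout, $h:=|V(H)|\ge3$, logarithms are natural, $n$ is large, and implicit constants depend only on $H$ unless indicated otherwise.

A \emph{colouring} $W$ of a finite set makes each pair of distinct elements black, white or grey. We write $e_W$ for the number of grey pairs. A \emph{refinement} of $W$ is obtained by recolouring some grey pairs. Fitting and the weight $w_p(W)$ are defined as for templates. So each black pair has weight $\beta:=-\log p$, each white pair has weight $\alpha:=-\log(1-p)$, and each grey pair has weight $0$. A \emph{copy of $H$ in $W$} is an injection that sends the edges of $H$ to non-white pairs and the non-edges to non-black pairs.

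A \emph{type} is a colouring in which every vertex $u$ is also coloured black or white. We regard this as the colour of the pair $uu$. A type is \emph{$H$-free} if there is no map from $V(H)$ to its vertices, injective or not, that sends edges to non-white pairs and non-edges to non-black pairs. Thus the classes of an $H$-template form an $H$-free type with no black pair of distinct vertices. Define
\begin{equation}\label{eq:cH}
c_H(p):=\inf_{K,x}\bigg(\beta\sum_{uv\text{ black}}x_ux_v+\alpha\sum_{uv\text{ white}}x_ux_v\bigg).
\end{equation}
Here $K$ ranges over all $H$-free types and $x$ over all probability vectors on $V(K)$. The sums are over ordered pairs, with $u=v$ allowed.

We will twice use the following \emph{box inequality}. Let $E\subseteq\Omega_1\times\dots\times\Omega_j$ have density $\rho$. For each $i$ choose a \emph{row} of $s$ elements of $\Omega_i$, all choices being uniform and independent. Then with probability at least $\rho^{s^j}$, all $s^j$ transversals of the rows lie in $E$. This follows by applying Jensen's inequality to one row at a time. We always take $s=4^h$. By Ramsey's theorem, a row of distinct vertices then contains $h$ vertices that span either only black pairs or no black pair.

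The next lemma is the asymmetric container theorem~\cite[Theorem~1.4]{MSS} in our language.

\begin{lemma}\label{lem:MSS}
There exists $c=c(h)>0$ such that the following holds. Let $W$ be a colouring of $[n]$, let $1\le b\le m\le e_W$ be integers and let $K\ge1$. Consider a probability distribution on the copies of $H$ in $W$. Let $X_1$ and $X_0$ be the sets of grey pairs that the random copy uses as edges and as non-edges respectively. Suppose that
\begin{equation}\label{eq:codeg}
\PP(S_0\subseteq X_0,\ S_1\subseteq X_1)\le K\frac{b^{i+j-1}}{m^i\,e_W^{\,j}}
\end{equation}
whenever $|S_0|=i$, $|S_1|=j$ and $i+j\ge1$. Then there is a family of at most $n^{h^2b}$ refinements of $W$ such that
\begin{enumerate}[{\rm (a)}]
\item every induced-$H$-free graph that fits $W$ and has at most $m$ grey pairs among its edges fits one of the refinements;
\item each refinement recolours at least $ce_W/K$ pairs white or at least $cm/K$ pairs black.
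\end{enumerate}
\end{lemma}

To obtain this form, condition on the most likely value of $(|X_0|,|X_1|)$. If this value is $(0,0)$ then no induced-$H$-free graph fits $W$. Otherwise approximate the distribution by a multi-hypergraph on the grey pairs and apply the cited theorem with $r=m$. These steps change $K$ by a bounded factor.

\begin{corollary}\label{cor:cont}
Let $\delta:=1/(4h^2)$. There is a family of at most $\exp(n^{2-\delta})$ colourings of $[n]$, each with at most $n^{h-\delta}$ copies of $H$, such that every induced-$H$-free graph on $[n]$ fits one of them.
\end{corollary}
\begin{proof}
Let $b:=\lceil n^{2-4\delta}\rceil$. Start with the all-grey colouring, and repeatedly refine any $W$ with more than $n^{h-\delta}$ copies of $H$. If $e_W<b$, replace $W$ by the at most $2^b$ induced-$H$-free graphs fitting it, viewed as colourings without grey pairs. Otherwise apply Lemma~\ref{lem:MSS} to a uniformly random copy, with $m=e_W$ and $K=h^3n^\delta$. The probability in~\eqref{eq:codeg} is at most $Kn^{-2}$ if $i+j=1$ and at most $Kn^{-3}$ if $i+j\ge2$. So~\eqref{eq:codeg} holds, since $(b/e_W)^{h^2}\ge1/n$. Each step multiplies $e_W$ by at most $1-c/K$. Hence the process has depth $O(n^\delta\log n)$ and produces at most $\exp(O(n^{2-3\delta}\log^2n))$ colourings.
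\end{proof}

We also need the following standard consequence of the graph removal lemma, Tur\'an's theorem and the Erd\H os--Simonovits stability theorem~\cite{Sim}. It is trivial for $t=1$.

\begin{theorem}\label{thm:ES}
Fix $t\ge1$. If an $N$-vertex graph has $o(N^{t+1})$ independent sets of size $t+1$, then it has at least $(1-o(1))N^2/(2t)$ edges. If moreover it has at most $(1+o(1))N^2/(2t)$ edges, then it differs in $o(N^2)$ edges from a disjoint union of $t$ cliques whose sizes differ by at most one.
\end{theorem}

\section{A stability lemma with polynomial bounds}\label{sec:stab}

In this section $0<p<1/2$. Put $a:=\alpha/\beta\in(0,1)$, $\tau:=\min\{a,1-a\}$ and $g:=c_H(p)/\beta$. Some one-vertex type is $H$-free, so $0\le g\le1$. In any type, let $c(u,v)$ be $1$, $a$ or $0$ according as $uv$ is black, white or grey. Then $g$ is the infimum of the \emph{cost} $x^{\mathsf T}cx$ over all $H$-free types and probability vectors $x$.

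Let $W$ be a colouring of $[n]$ with at most $n^{h-\delta}$ copies of $H$. Define $c$ on $W$ in the same way, with $c(u,u):=1$, and let $\bar c:=n^{-2}\sum_{u,v}c(u,v)$. Our aim is the following lemma.

\begin{lemma}\label{lem:stab}
There exist $\kappa\in(0,1/2)$ and $\eps\in(0,\kappa\delta/10)$, depending only on $h$, such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\bar c\ge g-O(n^{-\kappa\delta})$.
\item If $\bar c\le g+n^{-\kappa\delta}$ and $\tau\ge n^{-2\eps}$, then $W$ differs from an $H$-template in $O(n^{2-4\eps})$ pairs.
\end{enumerate}
\end{lemma}

\subsection{From small sets to large sets}

Given $U\subseteq[n]$, call $X\subseteq[n]$ \emph{$U$-realisable} if its vertices can be coloured, with all of $X\cap U$ white, so that $W[X]$ becomes an $H$-free type.

\begin{lemma}\label{lem:local}
Fix $j\in\mathbb N$. Let $n^{-\delta}\le\theta\le1$ and suppose that $U$ spans at most $\theta n^2$ black pairs. The probability that $j$ independent uniformly random vertices are distinct and form a set that is not $U$-realisable is $O_j(\theta^{4^{-hj}})$.
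\end{lemma}
\begin{proof}
The \emph{pattern} of a $j$-tuple of distinct vertices records the colours of its pairs and which of its entries lie in $U$. There are $O_j(1)$ patterns, and the pattern determines realisability. Fix a non-realisable pattern, and let $\rho$ be its probability. Choose $j$ random rows of $4^h$ vertices. With probability at least $\rho^{4^{hj}}$ all transversals have this pattern.

Suppose that this happens, that all chosen vertices are distinct, and that they include no black pair inside $U$. In each row pick $h$ vertices spanning only black pairs or no black pair, and colour the corresponding entry of the pattern black or white respectively. The entries in $U$ become white, so the resulting type is not $H$-free. A map from $H$ to this type lifts to a copy of $H$ on the chosen vertices. But a repeated vertex, a black pair inside $U$ and a copy of $H$ each occur with probability $O_j(\theta)$. Hence $\rho^{4^{hj}}=O_j(\theta)$.
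\end{proof}

The vertex colourings that realise different small sets need not be consistent with each other. The next lemma shows that this does not matter when bounding the cost.

\begin{lemma}\label{lem:global}
There exists $\ell=\ell(h)\ge h$ such that the following holds. Suppose that every subset of $X$ of size at most $\ell$ is $U$-realisable. Make $W[X]$ into a type $K_0$ by colouring $X\cap U$ white and $X\setminus U$ black. Then every probability vector on $K_0$ has cost at least $g$.
\end{lemma}
\begin{proof}
Given a type, choose a probability vector of minimum cost and, subject to this, of minimal support. We call the type induced on its support a \emph{core}. The following claim is due to Marchant and Thomason~\cite{MT1}; we include the short proof.

\medskip\noindent{\bf Claim:} \emph{In a core, each white vertex is joined in grey to all other vertices.}

\noindent Let $x$ be the chosen vector and $\mu$ its cost. Then $(cx)_u=\mu$ for every vertex $u$ of the core. Moreover $z^{\mathsf T}cz>0$ for every non-zero vector $z$ on the core with sum zero. Otherwise we could move $x$ along $z$ until a coordinate vanished, without increasing the cost. Taking $z=\mathbf e_u-\mathbf e_v$ shows that no pair of distinct vertices is black. Now let $w$ be white, let $S$ be the set of other vertices joined to $w$ in white, and let $s:=\sum_{u\in S}x_u$. Then $\mu=a(x_w+s)$. For $z=x|_S-s\mathbf e_w$ we have
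\[z^{\mathsf T}cz=\sum_{u,v\in S}x_ux_vc(u,v)-as^2\le s(\mu-ax_w)-as^2=0.\]
So $S=\emptyset$, which proves the claim.

\medskip
Let $\ell_h:=1$, let $\ell_j:=h(\ell_{j+1}+1)$ for $0\le j<h$, and let $\ell:=\ell_0+h$. Say that a set $Z$ \emph{extends to} a set $Y$ if $W[Z\cup Y]$ can be made into an $H$-free type in which $Z$ is white. Consider the cores whose pairs of distinct vertices are coloured as in $W[X]$ and whose minimum cost is at most that of $K_0$. Such a core, with set $Z$ of white vertices, is \emph{$j$-good} if $|Z|\ge j$ and $Z$ extends to every set of at most $\ell_j$ vertices of the core.

Any $h$ vertices spanning only grey pairs carry a copy of $H$. So by the claim a core of $K_0$ has fewer than $h$ white vertices, and hence it is $0$-good. For the same reason no core is $h$-good. Let $K$ be a $j$-good core with $j$ maximal, and let $Z$ be its set of white vertices. It suffices to show that $K$ is $H$-free.

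Suppose that $K$ has a black vertex $v$ such that $Z\cup\{v\}$ extends to every set of at most $\ell_{j+1}$ vertices of $K$. Recolour $v$ white and take a core $K'$ of the new type, with vector $x'$. Since $a<1$, the minimum cost has strictly decreased, so $v\in V(K')$. If some $w\in Z$ had $x'_w=0$, the claim applied to $K$ would give $(cx')_w=0$. The cost of $x'$ is positive, so moving a little mass to $w$ would decrease it. Thus $K'$ contains $Z\cup\{v\}$ and is $(j+1)$-good, a contradiction.

So for each black vertex $v$ of $K$ there is a set $Y_v\subseteq V(K)$ of size at most $\ell_{j+1}$ to which $Z\cup\{v\}$ does not extend. Suppose that some map shows that $K$ is not $H$-free, and let $Y$ be the set of black vertices in its image. Then $Z$ extends to $Y\cup\bigcup_{v\in Y}Y_v$, as this set has size at most $\ell_j$. In the resulting $H$-free type every $v\in Y$ must be black, by the choice of $Y_v$. So this type agrees with $K$ on $Z\cup Y$, a contradiction.
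\end{proof}

\subsection{Random symmetrisation}

The next lemma comes from a randomised version of the Motzkin--Straus weight-shifting argument.

\begin{lemma}\label{lem:mart}
Let $M$ be a symmetric matrix with entries in $[-1,1]$ such that $y^{\mathsf T}My\ge0$ for every probability vector $y$. Let $B$ be the set of ordered pairs $(u,v)$ with $u\ne v$ and $M_{uu}=M_{uv}=M_{vv}$. Then every probability vector $x$ satisfies
\[\sum_{(u,v)\in B}\sum_wx_ux_vx_w(M_{uw}-M_{vw})^2\le6\sqrt{x^{\mathsf T}Mx}.\]
\end{lemma}
\begin{proof}
Write $Q(y):=y^{\mathsf T}My$. Start with $y=x$, and repeat the following while some $(u,v)\in B$ has $y_uy_v>0$. With probability $y_u/(y_u+y_v)$ move all the mass of $v$ to $u$, and otherwise move all the mass of $u$ to $v$. The support shrinks at each step, so the process stops.

Each step adds $\xi(\mathbf e_u-\mathbf e_v)$ to $y$, where $\xi$ has conditional mean $0$ and variance $y_uy_v$. Hence $y$ and $Q(y)$ are martingales. For each $w$, so is
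\[(My)_w^2+\frac12\sum_{(u,v)\in B}y_uy_v(M_{uw}-M_{vw})^2.\]
Indeed, in a step at $(u,v)$ the expected changes of its two terms are $\pm y_uy_v(M_{uw}-M_{vw})^2$. The second term vanishes for the final vector $y$. So
\begin{equation}\label{eq:mart}
\frac12\sum_{(u,v)\in B}x_ux_v(M_{uw}-M_{vw})^2\le\EE(My)_w^2\le\EE|(My)_w|.
\end{equation}
For all $s>0$ we have $0\le Q(y+s\mathbf e_w)\le Q(y)+2s(My)_w+s^2$, and so $(My)_w\ge-\sqrt{Q(y)}$. Thus $\EE|(My)_w|\le(Mx)_w+2\sqrt{Q(x)}$. Multiplying~\eqref{eq:mart} by $x_w$ and summing over $w$ bounds half of the required sum by $Q(x)+2\sqrt{Q(x)}\le3\sqrt{Q(x)}$.
\end{proof}

Let $\ell$ be as in Lemma~\ref{lem:global} and put $\kappa:=4^{-h\ell}/(\ell+2)$. Define a pseudometric on $[n]$ by
\[\dist(u,v):=|\{w:c(u,w)\ne c(v,w)\}|/n.\]

\begin{lemma}\label{lem:twins}
Let $n^{-\delta}\le\theta\le1$ and suppose that $U$ spans at most $\theta n^2$ black pairs. Then $\bar c\ge g-O(\theta^\kappa)$. Let $B$ consist of the black pairs outside $U$ and the white pairs inside $U$. If $\bar c\le g+\theta^\kappa$, then
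\[\sum_{(u,v)\in B}\dist(u,v)=O(\theta^{\kappa/2}\tau^{-2}n^2).\]
\end{lemma}
\begin{proof}
Sample $N:=\lceil\theta^{-\kappa}\rceil$ vertices uniformly and independently. Call the sample \emph{good} if its vertices are distinct and all its subsets of size at most $\ell$ are $U$-realisable. By Lemma~\ref{lem:local}, this fails with probability $O(N^2/n+N^\ell\theta^{(\ell+2)\kappa})=O(\theta^\kappa)$.

Let $M$ be the $N\times N$ matrix of the values $c(u,v)-g$ on the sample, except that the diagonal entries at vertices of $U$ are $a-g$. Let $x$ be the uniform vector and $Q:=x^{\mathsf T}Mx$. Then $|Q|\le1$ and $\EE Q=\bar c-g+O(1/N)$. If the sample is good, then by Lemma~\ref{lem:global} the matrix $M$ satisfies the hypothesis of Lemma~\ref{lem:mart}, and in particular $Q\ge0$. This gives the first assertion.

If $\bar c\le g+\theta^\kappa$, it also gives $\EE|Q|=O(\theta^\kappa)$. By Lemma~\ref{lem:mart}, a good sample contains at most $6\tau^{-2}\sqrt Q\,N^3$ triples of distinct vertices $u,v,w$ with $(u,v)\in B$ and $c(u,w)\ne c(v,w)$. Taking expectations gives the second assertion.
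\end{proof}

\subsection{Finding the template}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Part~(i) is Lemma~\ref{lem:twins} with $U=\emptyset$ and $\theta=n^{-\delta}$. For~(ii), put $\eps:=\kappa^2\delta/4800$ and
\[\rho_0:=n^{-\kappa\delta/10},\qquad\theta:=\rho_0^{1/3},\qquad\rho:=\theta^{\kappa/10},\qquad\sigma:=\rho^{1/4}=n^{-4\eps}.\]
Let $U$ be the set of vertices with at most $\theta n$ black neighbours. Apply Lemma~\ref{lem:twins} first to $\emptyset,n^{-\delta}$ and then to $U,\theta$. Since $\tau^{-2}\le1/\sigma$, summing over ordered pairs we obtain
\begin{equation}\label{eq:twins}
\sum_{uv\text{ black}}\dist(u,v)\le\rho_0^4n^2\qquad\text{and}\qquad\sum_{u,v\in U,\ uv\text{ white}}\dist(u,v)\le\rho^4n^2.
\end{equation}

\medskip\noindent{\bf Claim:} \emph{Let $0<r\le s/2\le1/2$, and let $B$ be a set of ordered pairs whose distances sum to at most $r^4n^2$. Suppose that each $u\in X$ is the first entry of at least $sn$ pairs in $B$. Then all but $3sn$ vertices of $X$ can be partitioned into at most $2/s$ classes, each of size at least $s^2n$ and diameter at most $4r$.}

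\noindent At most $r^3n^2$ pairs in $B$ have distance more than $r$. So after discarding at most $r^2n$ vertices of $X$, the ball of radius $r$ around each remaining vertex has size at least $sn/2$. Choose a maximal set of remaining vertices with pairwise distances more than $2r$. It has at most $2/s$ elements, since their balls are disjoint. Assign every remaining vertex to one of them within distance $2r$, and discard the classes of size less than $s^2n$. This proves the claim.

\medskip
Let $U'$ be the set of vertices of $U$ with fewer than $\sigma n$ white neighbours in $U$. Then $|U'|\le4h\sigma n$. Otherwise we could greedily find $(\sigma n)^h>n^{h-\delta}$ ordered grey $h$-cliques in $U'$, each giving a copy of $H$. Apply the claim to $[n]\setminus U$ with $(s,r)=(\theta,\rho_0)$, and call the resulting classes \emph{fine}. Apply it to $U\setminus U'$ with $(s,r)=(\sigma,\rho)$, and call the resulting classes \emph{coarse}.

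For classes $V_i,V_j$, possibly equal, let $D(i,j)$ be the probability that $c(u,v)\ne c(u',v)$ for independent uniformly random $u,u'\in V_i$ and $v\in V_j$. Then
\begin{equation}\label{eq:D}
\sum_j\frac{|V_j|}nD(i,j)\le\operatorname{diam}V_i.
\end{equation}
So $D(i,j)\le4\theta$ if $V_i$ is fine, and $D(i,j)\le4\sigma^2$ if both classes are coarse. Discard every fine class $V_j$ such that $D(i,j)>\sigma$ for some coarse class $V_i$. By~\eqref{eq:D} this removes at most $(2/\sigma)(4\rho/\sigma)n=8\sigma^2n$ vertices. The remaining classes cover all but $O(\sigma n)$ vertices, and they satisfy $D(i,j)\le\sigma$ for all $i,j$.

Two independent random pairs in $V_i\times V_j$ have different colours with probability at most $D(i,j)+D(j,i)$. Hence all but this proportion of the pairs in $V_i\times V_j$ have the same colour, which we call \emph{dominant}. By~\eqref{eq:D}, at most $8\rho n^2$ pairs of covered vertices do not have their dominant colour.

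Suppose that some map from $V(H)$ to the classes sends edges to pairs with non-white dominant colour and non-edges to pairs with non-black dominant colour. Choosing the image of each vertex at random from its class gives a copy of $H$ with probability $1-o(1)$. So $W$ has at least $(\theta^2n)^h/2>n^{h-\delta}$ copies of $H$, a contradiction. It follows that the dominant colour inside a class is never grey, and that the dominant colours define an $H$-free type.

Finally, suppose that the dominant colour between distinct classes $V_i,V_j$ is black. By~\eqref{eq:twins}, at most $\rho_0^3n^2=o(|V_i||V_j|)$ black pairs have distance more than $\rho_0$. So for any class $V_l$ and random $u\in V_i$, $v\in V_j$, $w\in V_l$, we have $c(u,w)\ne c(v,w)$ with probability at most $o(1)+\rho_0/\theta^2=o(1)$. Thus $V_i$ and $V_j$ have the same dominant colour to every class, including themselves, and we may merge them. After all such merges, add the uncovered vertices to an arbitrary class. This gives an $H$-template that differs from $W$ in $O(\sigma n^2)$ pairs.
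\end{proof}

\section{Derivation of Theorem~\ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\kappa,\eps$ be as in Lemma~\ref{lem:stab}. By complementation and continuity in $p$, we may assume in~(i) that $p<1/2$. Note that $\log2\le\beta\le\log n$. Let $Z$ be the probability that $G(n,p)$ is induced-$H$-free.

Given $K$ and $x$ as in~\eqref{eq:cH}, map the elements of $[n]$ to $V(K)$ independently with distribution $x$, and give each pair the colour of its image. The resulting colouring has no copy of $H$, and its expected weight is $\binom n2$ times the expression in~\eqref{eq:cH}. Hence $Z\ge\exp(-c_H(p)\binom n2)$.

Let $\mathcal W$ be the family given by Corollary~\ref{cor:cont}. Each $W\in\mathcal W$ has weight $\beta(\bar cn^2-n)/2$. So Lemma~\ref{lem:stab}(i) gives
\begin{equation}\label{eq:sum}
Z\le\sum_{W\in\mathcal W}\exp(-w_p(W))\le\exp\Big(-c_H(p)\tbinom n2+O(n^{2-\kappa\delta}\log n)\Big).
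\end{equation}
This proves~(i).

For~(ii), note that $\tau\ge n^{-\eps}/\log n\ge n^{-2\eps}$. By the lower bound on $Z$, the probability that $G$ fits some $W\in\mathcal W$ with $w_p(W)>c_H(p)\binom n2+2n^{2-\delta}$ is at most $\exp(-n^{2-\delta})$. Every other $W\in\mathcal W$ has $\bar c\le g+O(n^{-\delta})$. By Lemma~\ref{lem:stab}(ii) it differs in $O(n^{2-4\eps})$ pairs from an $H$-template $T$. Then (a) holds, and (b) holds whenever $G$ fits $W$.

Given that $G(n,p)$ fits $W$, the grey pairs of $W$ are edges independently with probability $p$. By Hoeffding's inequality, the probability that the number of these edges inside some set $X$ deviates from its mean by more than $n^{2-4\eps}$ is at most $2^{n+1}\exp(-n^{2-8\eps})$. By~\eqref{eq:sum}, the probability that $G$ fits some $W\in\mathcal W$ with such a deviation is therefore at most $\exp(O(n^{2-\kappa\delta}\log n)-n^{2-8\eps})$. Since $10\eps<\kappa\delta$, this gives~(c).
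\end{proof}

\section{Sparse graphs with a forbidden induced bipartite graph}\label{sec:bip}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $T$ be the template given by Theorem~\ref{thm:general}. The \emph{mass} of a class is its size divided by $n$. Let $x_1\ge x_2\ge\dots$ be the masses of the black classes, followed by zeros. Let $f:=\sum_ix_i^2$, and let $qn^2/2$ be the number of grey pairs. Put
\[L:=\beta/\alpha-1=(1+o(1))p^{-1}\log(1/p).\]
Then $w_p(T)=\alpha(1-q+Lf)n^2/2+O(\beta n)$. Define $\Phi$ by $c_H(p)=\alpha(1-\Phi)$. Since $n^{-3\eps}\le p^3$, properties (a)--(c) give
\begin{equation}\label{eq:qf}
q-Lf\ge\Phi-o(1/L)\qquad\text{and}\qquad e(G)=(pq+f)n^2/2+O(p^3n^2).
\end{equation}

We first bound the grey pairs. No two white classes are joined in grey, since $H$ is bipartite. By the definition of $t$, the graph $H$ has an independent set $I$ such that $H-I$ is a disjoint union of $t+1$ cliques. We can map these cliques to distinct black classes, and map $I$ either to one white class or injectively to further classes. Since $T$ is an $H$-template, this shows the following.
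\begin{enumerate}[(P1)]
\item A white class is joined in grey to at most $t$ classes, all of them black.
\item Any $t+1$ black classes have fewer than $h$ common grey neighbours.
\end{enumerate}

Let $q_j$ be the sum of $x_ix_l$ over the grey pairs of black classes with $2^j\le i<2^{j+1}$ and $l>i$. For $l\ge2^j$, let $d_l$ be the number of grey neighbours of $l$ in $[2^j,2^{j+1})$. These $l$ satisfy $x_l\le2^{-j}$, so $\sum_{l\ge2^j}x_ld_l$ is at most the average of the $2^j$ largest values $d_l$. The grey graph on the black classes contains no graph obtained from $H$ by contracting a matching. So this average is at most $2^{1-j}\ex^*(2^{j+1},H)$. Since $x_i\le\min\{1/i,\sqrt{f/i}\}$, we obtain
\begin{equation}\label{eq:qj}
q_j=O\big(\min\{2^{(\gamma-2)j},\ 2^{(\gamma-3/2)j}\sqrt f\}\big).
\end{equation}

\medskip\noindent{\bf Case 1:} $\gamma<3/2$.

\noindent Take $t$ black vertices of mass $1/L$, joined to each other in white and joined in grey to one white vertex that carries the remaining mass. This type is $H$-free, so $\Phi\ge(t-o(1))/L$.

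Fix $J$ and call the black classes with index less than $2^J$ \emph{heavy}. By~\eqref{eq:qj}, the grey pairs between non-heavy black classes contribute at most $\eta_J\sqrt f$ to $q$, where $\eta_J\to0$ as $J\to\infty$. By~(P2), only $O_J(1)$ black classes are heavy or have more than $t$ heavy grey neighbours. The grey pairs among these contribute $O_J(f)$. Every other grey pair joins a white class to one of at most $t$ black classes, or a non-heavy black class to one of at most $t$ heavy classes. Let $q'$ be the contribution to $q$ of the grey pairs that avoid the first $t$ black classes. Then
\[q\le2\sum_{i\le t}x_i+\eta_J\sqrt f+O_J(f)\qquad\text{and}\qquad q'\le2tx_{t+1}+\eta_J\sqrt f+O_J(f).\]
In particular $Lf\le q=O(\sqrt f)$, so $f=O(L^{-2})$. Letting $J\to\infty$ slowly, \eqref{eq:qf} now gives
\[\frac{t-o(1)}L\le q-Lf\le\frac{t+o(1)}L-L\sum_{i\le t}\Big(x_i-\frac1L\Big)^2-L\sum_{i>t}x_i^2.\]
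Hence $x_i=(1+o(1))/L$ for $i\le t$ and $\sum_{i>t}x_i^2=o(L^{-2})$. It follows that $q=(2t+o(1))/L$ and $q'=o(1/L)$. Since $pL\to\infty$, we get $e(G)=(t+o(1))pn^2/L$, as claimed.

Let $A$ be the union of the first $t$ black classes. Then
\[|A|=(t+o(1))n/L=(1+o(1))\sqrt{2te(G)/\log(n^2/e(G))}.\]
By (b) and (c), $G[A]$ differs from the disjoint union of these $t$ cliques in $O(p|A|^2+p^3n^2)=o(|A|^2)$ edges, and $e(G-A)=O((pq'+f+p^3)n^2)=o(e(G))$. This proves~(i).

\medskip\noindent{\bf Case 2:} $\gamma>3/2$.

\noindent We have $\gamma<2$, since $H$ is bipartite. Put $f_0:=L^{-1/(\gamma-1)}$, so that $Lf_0=f_0^{2-\gamma}\ge1/L$. Take an extremal graph for $\ex^*(N,H)$; it has $\Theta(N)$ vertices. Colour its vertices black, its edges grey and its non-edges white. This type is $H$-free, because all cliques of $H$ have at most two vertices. With equal masses it gives $\Phi\ge\Omega(N^{\gamma-2})-O(L/N)$. Taking $N$ to be a large multiple of $1/f_0$, we get $\Phi=\Omega(Lf_0)$.

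By~(P1) the white classes contribute $O(\sqrt f)$ to $q$. So summing~\eqref{eq:qj} gives $q=O(f^{2-\gamma})$. Together with~\eqref{eq:qf} this forces $f=\Theta(f_0)$ and $q=\Theta(Lf_0)$. Hence $e(G)=\Theta(pLf_0n^2)$, as claimed.

Now let $|Y|\le\zeta n$ with $\zeta=o(1)$. Put $s:=\omega f_0$, where $\omega\to\infty$ slowly. By~(P1) and~\eqref{eq:qj}, the grey pairs that meet a white class or a black class of index less than $1/s$ contribute $o(q)$ to $q$. All other classes have mass at most $s$. So the number of remaining grey pairs that meet $Y$ is at most $(sn)^2$ times the largest number of grey adjacencies between $\lceil\zeta/s\rceil$ black classes and $\lceil1/s\rceil$ black classes. Splitting the latter into groups of size $\lceil\zeta/s\rceil$ bounds this by
\[O\big(n^2s\lceil\zeta/s\rceil^{\gamma-1}\big)=O\big(n^2s^{2-\gamma}(\zeta+s)^{\gamma-1}\big)=o(qn^2).\]
Apply~(b), and apply~(c) to $[n]$ and $[n]\setminus Y$. Since $f+p^3=o(pq)$, the set $Y$ meets $o(e(G))$ edges.
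\end{proof}

\section{Containers for induced-$C_{2k}$-free graphs}\label{sec:cont}

From now on $H=C_{2k}$ with $k\ge3$. Removing an independent set of size $i\ge1$ from $H$ leaves $i$ paths, so $t(H)=\lceil2k/3\rceil-1=t$. Let $C_0$ and then $C$ be sufficiently large in terms of $k$. In this section we assume that $m_0(\log n)^C\le m=o(n^2)$, and we put $\lambda:=\log(n^2/m)$. We write $x\lesssim y$ if $x\le y(\log n)^{O(1)}$ for large $n$, with an exponent that does not depend on $C$. Thus $\lambda\to\infty$ and $\lambda\lesssim1$.

Let $W$ be a colouring of $[n]$ with at most $m$ black pairs. Let $\Gamma$ be its grey graph, let $d:=e_W/n$, and let
\[\varphi:=(\text{number of black pairs})+m/\lambda^2.\]
Let $A$ be the set of vertices of degree more than $n/\lambda$ in $\Gamma$. A \emph{fan} is a tuple $(v,a_0,\dots,a_t)$ such that $a_0,\dots,a_t$ are distinct grey neighbours of $v$ in $A$ that span no black pair. We call $W$ \emph{tame} if the following hold.
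\begin{enumerate}[(T1)]
\item $e_W\le C_0n\sqrt\varphi$.
\item $e(\Gamma-A)\le C_0\lambda^{-1/5}n\sqrt\varphi$.
\item There are at most $n\varphi^{(t+1)/2}/\lambda^3$ fans.
\end{enumerate}

\begin{lemma}\label{lem:tame}
There is a family of $\exp(o(m))$ tame colourings such that every graph in $F_{n,m}(C_{2k})$ fits one of them.
\end{lemma}

To prove this, we show that a colouring which is not tame has well-distributed copies of $C_{2k}$. This is an induced counterpart, in the range we need, of the balanced supersaturation theorem of Morris and Saxton~\cite{MS}. Call a random copy of $C_{2k}$ in $W$ \emph{spread} if the following hold.
\begin{enumerate}[(S1)]
\item Any $s$ given vertices all lie on the cycle with probability $\lesssim d^{-s}$.
\item For $1\le j\le k$, any given grey path with $j$ edges is part of the cycle with probability $\lesssim m_0^{j-1}/e_W^{\,j}$.
\end{enumerate}

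\begin{lemma}\label{lem:spread}
Suppose that $d\ge\sqrt m/\lambda^4$. Then a spread copy satisfies the hypotheses of Lemma~\ref{lem:MSS} with $b:=\lceil m/(\log n)^{C/h^2}\rceil$ and some $K\lesssim1$.
\end{lemma}
\begin{proof}
We have $e_W\ge m\exp(\lambda/2)/\lambda^4\ge m$ and $d\gtrsim n^{k/(2k-1)}$. We first show that the bound in~(S2) holds for every set $S_1$ of $j\ge1$ grey pairs. We may assume that $S_1$ lies in a $2k$-cycle and is not a path with at most $k$ edges. Let $j+r$ be the number of vertices it covers. Then either $r=0$ and $j=2k$, or $r=1$ and $j>k$, or $r\ge2$. In each case $n\lesssim d^rn^{(j-1)/(2k-1)}$. This rearranges to $d^{-j-r}\lesssim m_0^{j-1}/e_W^{\,j}$, so~(S1) gives the bound.

Now consider~\eqref{eq:codeg}, where we may assume $i<h^2$. Then $m_0/b\le(b/m)^i$, so the bound just proved covers the cases $j\ge2$ and $(i,j)=(0,1)$. If $(i,j)=(1,0)$, the probability is $\lesssim d^{-2}\lesssim1/m$. In the remaining cases $j\le1$ and $i+j\ge2$. At least three vertices are then prescribed, so the probability is $\lesssim d^{-3}$. Since $d^2\ge n^{1+\Omega(1)}$, we have $d^{-3}\le(b/m)^i/e_W$, which suffices.
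\end{proof}

\subsection{Random cycles}

Let $R$ be a graph without isolated vertices, let $P$ be the transition matrix of the simple random walk on $R$, and let $T_j:=\operatorname{tr}P^{2j}\ge1$. The \emph{random closed walk} $x_0x_1\dots x_{2k-1}x_0$ takes each closed walk of length $2k$ with probability $T_k^{-1}\prod_i\deg(x_i)^{-1}$. Its law is invariant under rotations and reflections.

The next lemma adapts a Cauchy--Schwarz argument of Janzer~\cite{Jan}. His method has been applied to induced cycles in~\cite{DGMPS,HMST}.

\begin{lemma}\label{lem:CS}
Let $1\le i\le k-1$ and let $\mathcal E$ be a property of walks $x_0\dots x_{k+i}$. Suppose that every walk $x_0\dots x_k$, when continued by $i$ steps of the simple random walk, has property $\mathcal E$ with probability at most $\eta$. Then the random closed walk has property $\mathcal E$ with probability at most $\big(\eta T_1^{i/(k-1)}\big)^{1/2}$.
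\end{lemma}
\begin{proof}
For a walk $\omega=y_0\dots y_i$, let $P(\omega)$ be the product of its transition probabilities. Let $F(z,\omega)$ be the probability that a $k$-step random walk from $z$ ends at $y_0$ and, when followed by $\omega$, has property $\mathcal E$. Then $F(z,\omega)\le P^k(z,y_0)$, and the sum of $P(\omega)F(z,\omega)$ over all $\omega$ starting at $y_0$ is at most $\eta P^k(z,y_0)$. We have
\[T_k\PP(\mathcal E)=\sum_{z,\omega}P(\omega)F(z,\omega)P^{k-i}(y_i,z).\]
By the Cauchy--Schwarz inequality, the square of this sum is at most
\[\bigg(\sum_{z,\omega}P(\omega)F(z,\omega)^2\frac{\deg z}{\deg y_0}\bigg)\bigg(\sum_{z,\omega}P(\omega)P^{k-i}(y_i,z)^2\frac{\deg y_0}{\deg z}\bigg).\]
By reversibility, $\sum_{y,z}P^j(z,y)^2\deg z/\deg y=T_j$ for every $j$. So the first factor is at most $\eta T_k$. The degrees form a stationary measure, so the second factor equals $T_{k-i}$. Finally, H\"older's inequality applied to the eigenvalues of $P$ gives $T_{k-i}/T_k\le(T_1/T_k)^{i/(k-1)}\le T_1^{i/(k-1)}$.
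\end{proof}

\begin{lemma}\label{lem:walk}
Let $d\ge\sqrt m/\lambda^4$ and $0<\xi\le1$. Suppose that $\Gamma'\subseteq\Gamma$ has maximum degree at most $\xi n$ and has $e'$ edges, where $e'\ge C_0\xi^{1/5}n\sqrt\varphi$ and $e'\gtrsim e_W$. Then $W$ has a spread copy of $C_{2k}$.
\end{lemma}
\begin{proof}
We first bound the probability of each path in terms of its first edge.

\medskip\noindent{\bf Claim:} \emph{There is $\Lambda\lesssim1$ with the following property. For every $\Gamma''\subseteq\Gamma'$ with at least $e'/2$ edges, there are a random copy of $C_{2k}$ in $W$ whose edges lie in $\Gamma''$, and a probability distribution $\pi$ on $E(\Gamma'')$, such that}
\begin{equation}\label{eq:claim}
\PP(S\text{ lies on the cycle})\le\Lambda d^{-|S|},\qquad\PP(v_0\dots v_j\text{ is part of the cycle})\le\Lambda\Big(\frac{m_0}{e_W}\Big)^{j-1}\pi(v_0v_1)
\end{equation}
\emph{for all vertex sets $S$ and all paths $v_0\dots v_j$ with $1\le j\le k$.}

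\noindent For $i\ge1$ let $X_i$ be the set of vertices whose degree in $\Gamma''$ lies in $(2^{-i}n,2^{1-i}n]$. Assign each edge of $\Gamma''$ to the least $i$ such that it meets $X_i$. Since $\sum i^{-2}<2$, some $i$ receives $e_1\ge e'/(4i^2)$ edges, and we keep only these. Put $q:=2^{-i}$. Then $q\le\xi$, $i\lesssim1$ and $|X_i|\le2e'/(qn)$, and all degrees are now at most $2qn$.

Delete every vertex with more than $\Delta:=16\varphi qn/e_1$ black neighbours. This removes at most $(2\varphi/\Delta)\cdot2qn=e_1/4$ edges. Then repeatedly delete vertices of degree less than $d_1:=e_1/(4n)$ and vertices of $X_i$ of degree less than $e_1/(4|X_i|)$. This removes at most $e_1/2$ further edges. We are left with a non-empty graph $R$ of minimum degree at least $d_1\gtrsim d$, in which every edge has an end of degree at least $qn/(32i^2)$. Since $T_1=2\sum_{uv\in E(R)}(\deg u\deg v)^{-1}$, it follows that
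\begin{equation}\label{eq:T1}
T_1\le64i^2/q\qquad\text{and}\qquad T_1\le n/d_1\lesssim n^{(k-1)/(2k-1)}.
\end{equation}

Consider the random closed walk in $R$, and let $1\le s\le k-1$. A random step from $x_k$ lands on $x_s$ or on a black neighbour of $x_s$ with probability at most $\eta:=(\Delta+1)/d_1$. We have $\Delta/d_1=64\varphi qn^2/e_1^2=O(i^4q\,\xi^{-2/5}C_0^{-2})$. So $k\ge3$, $q\le\xi$ and~\eqref{eq:T1} give
\[\eta T_1^{1/(k-1)}\le\eta T_1^{1/2}=O(i^5q^{1/10}C_0^{-2})+o(1)=O(C_0^{-2}).\]
By Lemma~\ref{lem:CS} and symmetry, any two non-consecutive vertices of the closed walk coincide or form a black pair with probability $O(1/C_0)$.

For $2\le j\le k$, call a walk $v_0\dots v_j$ \emph{popular} if
\[P^{2k-j}(v_j,v_0)>C_0T_1^{(j-1)/(k-1)}P^{2k-1}(v_1,v_0).\]
If $v_0v_1$ is continued by $j-1$ random steps, then the left-hand side has mean $P^{2k-1}(v_1,v_0)$. So the resulting walk is popular with probability at most $C_0^{-1}T_1^{-(j-1)/(k-1)}$. By Lemma~\ref{lem:CS}, the subwalk $x_{k-1}\dots x_{k+j-1}$ is popular with probability at most $C_0^{-1/2}$.

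Since $C_0$ is large, with probability at least $1/2$ the closed walk is a copy of $C_{2k}$ in $W$ with no popular subwalk in either direction. Our random copy is the closed walk conditioned on this event, and $\pi$ is the law of the edge $x_0x_1$ before conditioning. All entries of all positive powers of $P$ are at most $1/d_1$, which gives the first bound in~\eqref{eq:claim}. Before conditioning, a path $v_0\dots v_j$ that is not popular occupies given positions with probability at most
\[\frac{P(v_0,v_1)\,d_1^{1-j}P^{2k-j}(v_j,v_0)}{T_k}\le C_0\bigg(\frac{T_1^{1/(k-1)}}{d_1}\bigg)^{j-1}\pi(v_0v_1).\]
By~\eqref{eq:T1}, $T_1^{1/(k-1)}/d_1\lesssim n^{1/(2k-1)}/d=m_0/e_W$. This proves the claim.

\medskip
Consider all pairs $(\nu,\pi)$ satisfying~\eqref{eq:claim}, where $\nu$ is a distribution on the copies whose edges lie in $\Gamma'$ and $\pi$ is a distribution on $E(\Gamma')$. They form a non-empty compact convex set. Choose a pair that minimises $\langle\pi,\pi\rangle$. At least $e'/2$ edges have $\pi$-measure at most $2/e'$. Applying the claim to these edges gives a pair $(\nu',\pi')$ with $\langle\pi,\pi'\rangle\le2/e'$. By minimality and convexity, $\langle\pi,\pi\rangle\le\langle\pi,\pi'\rangle\le2/e'$.

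So the edges of $\pi$-measure more than $4\Lambda/e'$ have total measure at most $1/(2\Lambda)$. By~\eqref{eq:claim} with $j=1$, a copy drawn from $\nu$ avoids all of them with probability at least $1/2$. Since $e'\gtrsim e_W$, conditioning on this event gives a spread copy.
\end{proof}

\subsection{Fans}

\begin{lemma}\label{lem:fans}
If {\rm(T1)} holds and {\rm(T3)} fails, then $d\ge\sqrt m/\lambda^4$ and $W$ has a spread copy of $C_{2k}$.
\end{lemma}
\begin{proof}
There are at most $n|A|^{t+1}$ fans, so $|A|\ge\sqrt\varphi/\lambda^{3/2}$. Also $|A|\le2\lambda d\le2C_0\lambda\sqrt\varphi$. Hence $d\ge\sqrt m/\lambda^4$ and $|A|\gtrsim d$, and the fans have density at least $\lambda^{-O(1)}$ in $[n]\times A^{t+1}$.

Choose one random row $Y$ from $[n]$ and $t+1$ random rows from $A$. By the box inequality, all transversals are fans with probability at least $\lambda^{-O(1)}$. The probability that two chosen vertices coincide or that $Y$ spans a black pair is $O(1/|A|+\exp(-\lambda))$, which is much smaller. We condition on the event that all transversals are fans and neither of these things happens. This event has probability $\gtrsim1$.

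If some row from $A$ contains $h$ vertices spanning no black pair, we embed the two sides of $C_{2k}$ in these vertices and in $Y$. Otherwise each row from $A$ contains a black $h$-clique. We then take an independent set $I$ such that $C_{2k}-I$ is a disjoint union of $t+1$ cliques, and we embed $I$ in $Y$ and these cliques in the $t+1$ black cliques. In both cases we get a copy of $C_{2k}$ in which every grey edge meets $Y$.

Any $s$ given vertices are all chosen with probability $\lesssim|A|^{-s}\lesssim d^{-s}$, which gives~(S1). A grey path with $j$ edges in the cycle has a vertex in $Y$. So it occurs with probability $\lesssim n^{-1}d^{-j}=n^{j-1}/e_W^{\,j}$, which gives~(S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
Let $W$ have at most $m$ black pairs and not be tame. We claim that $d\ge\sqrt m/\lambda^4$ and that $W$ has a spread copy. If (T1) fails, apply Lemma~\ref{lem:walk} with $\Gamma'=\Gamma$ and $\xi=1$. If (T1) holds and (T2) fails, apply it with $\Gamma'=\Gamma-A$ and $\xi=1/\lambda$. In both cases the bound on $d$ follows from $\varphi\ge m/\lambda^2$. In the remaining case apply Lemma~\ref{lem:fans}.

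Now start with the all-grey colouring. Refine every colouring that is not tame by Lemmas~\ref{lem:spread} and~\ref{lem:MSS}, and discard every colouring with more than $m$ black pairs. Each step multiplies $e_W$ by at most $1-c/K$ or adds at least $cm/K$ black pairs, where $K\lesssim1$. So the process has depth $\lesssim1$. The logarithm of the number of colourings produced is therefore $\lesssim m/(\log n)^{C/h^2}$, and so it is $o(m)$ if $C$ is large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Part~(i) is a standard argument. Let $p:=2m/\binom n2$. By Harris's inequality, $G(n,p)$ has no $2k$-cycle with probability at least $(1-p^{2k})^{n^{2k}}=\exp(-o(m))$. It has fewer than $m$ edges with probability $\exp(-\Omega(m))$. By monotonicity, a uniformly random graph with $m$ edges has no $2k$-cycle with probability $\exp(-o(m))$. By the hypergeometric tail bound, it violates the conclusion of~(i) with probability at most $2^n\exp(-\Omega_\eta(m))$. This proves~(i).

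For~(ii), put $N:=\sqrt{2tm/\lambda}$ and $B:=nN/m$. Then $N=o(n)$ and $\log B=(1/2+o(1))\lambda$. Fix $t$ disjoint cliques of order $\lfloor N/t\rfloor$. They have $(1+o(1))m/\lambda$ edges in total. Place the remaining edges arbitrarily between these cliques and the other vertices. All resulting graphs are induced-$C_{2k}$-free, so
\begin{equation}\label{eq:lower}
|F_{n,m}(C_{2k})|\ge\binom{(1+o(1))Bm}{m-(1+o(1))m/\lambda}=B^m\exp(m/2+o(m)).
\end{equation}
This is the required lower bound.

Now let $W$ be tame, and let $A_v$ be the set of grey neighbours of $v$ in $A$. Call $v$ \emph{typical} if it is the first entry of at most $\varphi^{(t+1)/2}/\lambda$ fans. By~(T3) at most $n/\lambda^2$ vertices are not typical, and by~(T1) we have $|A|\le2C_0\lambda\sqrt\varphi$. Together with~(T2) this gives the following.
\begin{equation}\label{eq:typ}
\text{All but $o(n\sqrt\varphi)$ grey pairs join a typical vertex $v$ to $A_v$.}
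\end{equation}
Theorem~\ref{thm:ES}, applied to the black graph, shows that for every typical $v$,
\begin{equation}\label{eq:turan}
\text{each $S\subseteq A_v$ with $|S|=O(\sqrt\varphi)$ spans at least $|S|^2/(2t)-o(\varphi)$ black pairs.}
\end{equation}
Hence $|A_v|\le(1+o(1))\sqrt{2t\varphi}$ for typical $v$, and so $e_W\le(1+o(1))n\sqrt{2t\varphi}$.

Let $W$ have $ym/\lambda$ black pairs and $zBm$ grey pairs. The last inequality says that $z\le(1+o(1))\sqrt{y+1/\lambda}$. The number of graphs with $m$ edges that fit $W$ is
\begin{equation}\label{eq:upper}
\binom{zBm}{m-ym/\lambda}\le B^{m-ym/\lambda}(1+1/B)^{zBm}\le B^m\exp\big(m(z-(1/2+o(1))y)\big).
\end{equation}
Since $\sqrt y-y/2=1/2-(\sqrt y-1)^2/2$, this is at most $B^m\exp(m/2+o(m))$, uniformly in $W$. Summing over the $\exp(o(m))$ colourings of Lemma~\ref{lem:tame} proves the counting formula. Comparing~\eqref{eq:lower} and~\eqref{eq:upper} also shows that almost all graphs in $F_{n,m}(C_{2k})$ fit one of these colourings with $y=1+o(1)$ and $z=1+o(1)$.

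Fix such a colouring $W$. Then $\sqrt{2t\varphi}=(1+o(1))N$ and $e_W=(1+o(1))nN$. By~\eqref{eq:typ}, some typical vertex $u$ has $|A_u|=(1+o(1))N$. By~\eqref{eq:turan}, the set $A_u$ contains all but $o(\varphi)$ black pairs. By Theorem~\ref{thm:ES}, the black graph on $A_u$ differs in $o(N^2)$ edges from a disjoint union of $t$ cliques whose sizes differ by at most one. Applying~\eqref{eq:turan} to $A_v\setminus A_u$ shows that $|A_v\setminus A_u|=o(N)$ for every typical $v$. So by~\eqref{eq:typ} only $o(e_W)$ grey pairs avoid $A_u$.

There are $o(m)$ black pairs. Hence a graph with $m$ edges that fits $W$ is $(t,\eta)$-split unless its edges include $\eta m/2$ grey pairs avoiding $A_u$, or $\eta N^2/2$ grey pairs inside $A_u$. A uniformly random graph with $m$ edges that fits $W$ contains any $j$ given grey pairs with probability at most $(m/e_W)^j\le(2/B)^j$. So the probability that it is not $(t,\eta)$-split is at most
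\[\binom{o(e_W)}{\lceil\eta m/2\rceil}\Big(\frac m{e_W}\Big)^{\lceil\eta m/2\rceil}+2^{N^2}\Big(\frac2B\Big)^{\eta N^2/2}\le\exp(-\Omega_\eta(m)),\]
where we used $N^2\log B=(t+o(1))m$. There are $\exp(o(m))$ colourings. By~\eqref{eq:lower} and~\eqref{eq:upper}, at most $\exp(o(m))|F_{n,m}(C_{2k})|$ graphs with $m$ edges fit each of them. Summing over the colourings completes the proof.
\end{proof}

\end{document}
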